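\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\supp}{\mathrm{Support}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nls}{n_{\mathrm{LS}}}
\newcommand{\ntrap}{n_{\mathrm{trap}}}
\newcommand{\nnoise}{n_{\mathrm{noise}}}

\begin{document}

\title{Sparse High-Dimensional Linear Regression.\\
The Sharp Threshold for Local Search.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local search for recovering a $k$-sparse vector $\beta^*\in\R^p$, whose
non-zero entries have magnitude at least one, from $n$ Gaussian linear
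measurements with noise variance $\sigma^2$. Gamarnik and Zadik proved that a
single-swap algorithm finds the support from every starting point if
$n\ge Ck\log p$ and $\sigma^2\le c\min\{k,\log p/\log\log p\}$.

We find the exact threshold $\nls$ for this property, for all $k\to\infty$ with
$k=o(p)$ and at every noise level. At low noise,
\[
\nls=(1+o(1))\,\frac{8}{4\log2-1}\,k\log(p/k)\approx4.513\,k\log(p/k).
\]
Above $\nls$, sparse least squares has no local minimum with a wrong support,
and the algorithm converges geometrically from every starting point. Below
$\nls$, such local minima appear for signals with entries in $\{0,\pm1\}$, and
exchanging $o(k)$ coordinates at a time does not remove them. For
$\sigma^2=O(k)$ we also show that the Overlap Gap Property disappears at
$2(k+\sigma^2)\log(p/k)$ samples. This is a strictly smaller number, so local
search can be trapped when there is no overlap gap.
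\end{abstract}

\section{Introduction}

Suppose we observe $X\in\R^{n\times p}$ and $Y=X\beta^*+W$. The entries of $X$
are i.i.d.\ $N(0,1)$, the entries of $W$ are i.i.d.\ $N(0,\sigma^2)$ and
independent of $X$, and the unknown vector $\beta^*$ has exactly $k$ non-zero
coordinates. We choose units so that each of them has magnitude at least one.
Maximum likelihood over $k$-sparse vectors is the non-convex problem
\begin{equation}\label{eq:problem}
\min\ F(\beta):=n^{-1}\|Y-X\beta\|^2\qquad\text{subject to}\quad\|\beta\|_0\le k .
\end{equation}
The simplest way to attack it is to exchange one coordinate of the current vector
for another whenever this lowers $F$. We ask how many samples are needed for this
rule to succeed wherever it starts.

Gamarnik and Zadik \cite{GZ} call this rule the Local Search Algorithm (LSA). It
also appears as the greedy sparse-simplex method of Beck and Eldar \cite{BE}.
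Under the conditions
\begin{equation}\label{eq:GZ}
n\ge Ck\log p,\qquad \sigma^2\le c\min\{k,\ \log p/\log\log p\},
\end{equation}
it is proved in \cite{GZ} that, with high probability, \eqref{eq:problem} has no
local minimum with a wrong support, and that LSA recovers the support from any
input $\beta^{(0)}$ within $4kF(\beta^{(0)})/\sigma^2$ iterations. It follows that
the Overlap Gap Property (OGP), a geometric indicator of algorithmic hardness, is
absent. For binary vectors and very small $k$, the same authors show that the OGP
is present when $n$ is a small multiple of $k\log p$ \cite{GZ22}.

Chen, Sheehan and Zadik \cite{CSZ} later studied local dynamics on binary vectors.
They allow much more noise than \eqref{eq:GZ}, and they show that the threshold for
low-temperature Metropolis chains has order $k\log(p/k)$. Their lower bound
requires $k=o(p^{1/3})$, and the constant is not determined. For real coefficients,
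Jain, Tewari and Dhillon \cite{JTD} prove geometric convergence of a related
single-swap method when the restricted isometry constants satisfy
$\delta_{2k}<0.499$ and $\delta_2<0.002$; see also \cite{AS}. Cartis and Thompson
\cite{CT} use the independence of $X$ and $\beta^*$ to give explicit sufficient
conditions under which iterative hard thresholding has no spurious fixed point.
Replica predictions for \eqref{eq:problem} at linear sparsity appear in
\cite{ONOK}. To our knowledge, no matching upper and lower bounds were known for
the disappearance of the local minima of \eqref{eq:problem}, even for $\sigma=0$.

Other methods provide two benchmarks. Without noise, $\ell_1$ minimization needs
about $2k\log(p/k)$ samples when $k/p$ is small \cite{DT}. With noise, a two-stage
method of Ndaoud and Tsybakov \cite{NT} recovers the support from
$C(k\log(p/k)+\sigma^2\log p)$ samples.

\section*{Results}

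We identify the threshold as $\nls=\max\{\ntrap,\nnoise\}$, with both terms given
explicitly in \eqref{eq:thresholds}. Fix $\epsilon>0$.

(a) If $\epsilon\nls\le n\le(1-\epsilon)\nls$ and $\beta^*\in\{0,\pm1\}^p$, there
is a local minimum with a wrong support. Below $\ntrap$, and for $\sigma^2=O(k)$, we
find a well that is far from $\beta^*$ and has width and depth of order $k$.

(b) If $n\ge(1+\epsilon)\nls$, there is no such local minimum, and LSA finds the
support from every input within $O(k\log(2+F(\beta^{(0)})))$ iterations. Compared
with \cite{GZ}, the sample size has the optimal constant, the noise is
unrestricted, and the iteration bound is logarithmic in the initial loss instead of
linear.

(c) For $\sigma^2=O(k)$, the OGP disappears at $2(k+\sigma^2)\log(p/k)<\ntrap$
samples. In the noiseless case the two transitions occur at $2$ and at
$4.513\ldots$ times $k\log(p/k)$.

\subsection*{Beyond the Present Assumptions}

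The threshold $\nls$ concerns the worst starting point and the worst signal. We do
not determine how many samples LSA needs from a particular start, such as the
origin, and we prove no lower bound for general efficient algorithms. The constants
come from Gaussian large deviations, and we make no claim for other designs.

\section*{Notation}

We write $\|\cdot\|$ for Euclidean and operator norms, and $\mathbf e_i$ for the
standard basis vectors. A vector is $k$-sparse if it has at most $k$ non-zero
entries. For an index set $U$, the vector $v_U$ agrees with $v$ on $U$ and vanishes
elsewhere; we also view it as an element of $\R^U$. The matrix $A_U$ consists of the
columns $A_i$, $i\in U$. Logarithms are natural. We put
\[
S=\supp(\beta^*),\quad L=\log(p/k),\quad \phi(s)=s-1-\log s,\quad
\bar\rho=\sqrt{1-\rho^2}.
\]

\section*{Structure of the Paper}

Section 2 states the theorems and explains the formula for the threshold. Section 3
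constructs local minima below $\nls$. Section 4 analyzes LSA above $\nls$ and
locates the OGP transition.

\section{Main Results and Proof Ideas}

Throughout, $k\to\infty$, and $n$, $p$, $\sigma\ge0$ and $\beta^*$ are deterministic
and depend on $k$. We assume $k/p\to0$, $|S|=k$ and $|\beta_i^*|\ge1$ for $i\in S$.
We call $\beta^*$ \emph{flat} if $\beta^*\in\{0,\pm1\}^p$. An event holds with high
probability (w.h.p.) if its probability tends to one.

\begin{definition}[\cite{GZ}]
A $k$-sparse $\beta$ is a \textbf{non-trivial local minimum} if
$\supp(\beta)\ne S$ and $F(\beta')\ge F(\beta)$ for every $k$-sparse $\beta'$ whose
support arises from that of $\beta$ by at most one deletion and at most one
insertion.
\end{definition}

A \emph{move} from a $k$-sparse $\beta$ is a $k$-sparse vector of the form
$\beta-\beta_i\mathbf e_i+q\mathbf e_j$, with $i,j\in[p]$ and $q\in\R$.

\medskip
\noindent\textbf{Local Search Algorithm (LSA).} The input is a $k$-sparse
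$\beta^{(0)}$. If some move from $\beta^{(t)}$ lowers $F$, let $\beta^{(t+1)}$ be a
move with the least value of $F$. Otherwise let $\beta^{(t+1)}=\beta^{(t)}$.
\medskip

On vectors with exactly $k$ non-zero entries this is the rule of \cite{GZ}. On
sparser vectors it may fill an unused position, as the analysis in \cite{GZ} also
allows.

For $\rho\in(0,1]$ define
\begin{equation}\label{eq:psi}
\psi(\rho)=\min_{\nu\ge0,\ s>0}
\left\{\Big(\frac{\rho\,(s+\nu^2)}{1+\bar\rho\nu}\Big)^2+\nu^2+\phi(s)\right\}.
\end{equation}
Let $\rho_m=\sqrt{m/(m+\sigma^2)}$ for $1\le m\le k$, and set
\begin{equation}\label{eq:thresholds}
\ntrap=\frac{2kL}{\psi(\rho_k)},\qquad
\nnoise=2\sigma^2\big(\sqrt{\log k}+\sqrt{\log p}\big)^2,\qquad
\nls=\max\{\ntrap,\nnoise\}.
\end{equation}
By Lemma \ref{lem:psi}, $2(k+\sigma^2)L<\ntrap\le C(k+\sigma^2)L$ for an absolute
constant $C$. The same lemma gives $\nls=(1+o(1))\,8kL/(4\log2-1)$ whenever
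$\sigma^2\log p=o(kL)$. The expression $\nnoise$ is the known exact recovery
boundary of the Gaussian sequence model with noise variance $\sigma^2/n$
\cite{BNST}. The new quantity is $\ntrap$.

\subsection{Below $\nls$ samples: Traps for Local Search}

\begin{theorem}\label{thm:below}
Fix $\epsilon\in(0,1/2)$. If $\beta^*$ is flat and
$\epsilon\nls\le n\le(1-\epsilon)\nls$, then w.h.p.\ there is a non-trivial local
minimum. LSA started there never moves.
\end{theorem}

Below $\nnoise$ even the global minimizer has a wrong support. Below $\ntrap$ the
obstruction is a well, in the spirit of those studied in \cite{BWZ}.

\begin{theorem}\label{thm:well}
Suppose that $\beta^*$ is flat, $\sigma^2/k\to\gamma\in[0,\infty)$, and $n/\ntrap$
has a limit in $(0,1)$. For every sufficiently small fixed $\delta>0$ there is
$c_\delta>0$ such that the following holds w.h.p. There are a set $B$ of size $k$,
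disjoint from $S$, and a vector $\beta^\circ$ with support $B$, such that
\[
F(\beta)\ge F(\beta^\circ)+c_\delta k
\]
for every $k$-sparse $\beta$ with $\delta k\le|\supp(\beta)\setminus B|\le2\delta k$.
\end{theorem}

Consider any descent method for \eqref{eq:problem} that inserts at most $\delta k$
coordinates per step. Started at $\beta^\circ$, it never holds $\delta k$ correct
coordinates.

\subsection{Above $\nls$ samples: The Success of Local Search}

For a set $T$ of size $k$, let $\hat\beta^T$ be the minimizer of $F$ among vectors
supported in $T$. It is almost surely unique in all regimes considered here.

\begin{theorem}\label{thm:above}
For every $\epsilon>0$ there are $c,C>0$ such that, if $n\ge(1+\epsilon)\nls$, the
following hold w.h.p.
\begin{itemize}
\item[(1)] The vector $\hat\beta^S$ solves \eqref{eq:problem}, and there is no
non-trivial local minimum.
\item[(2)] For all $k$-sparse inputs $\beta^{(0)}$ and all $t\ge0$,
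\[
F(\beta^{(t)})-F(\hat\beta^S)\le(1-c/k)^tF(\beta^{(0)}).
\]
\item[(3)] For all such inputs and all $t\ge Ck\log(2+F(\beta^{(0)}))$, we have
$\supp(\beta^{(t)})=S$ and
\[
\|\beta^{(t)}-\beta^*\|\le2\sigma\sqrt{k/n}+2(1-c/k)^{t/2}F(\beta^{(0)})^{1/2}.
\]
\end{itemize}
\end{theorem}

Here is the origin of the constant, for $\sigma=0$ and flat $\beta^*$. Any two
columns of $X$ are nearly orthogonal. A swap therefore helps, roughly, when the
residual has a larger correlation with some unused column than the smallest
coefficient in use. Let $z$ be the sum of $k$ wrong columns, divided by $\sqrt{nk}$.
Let $\mu$ be its component along $Y$, and $s$ the squared length of the rest.
Fitting $Y$ by a multiple of $z$ gives each wrong column the coefficient
$\mu/(\mu^2+s)$, and leaves each true column with correlation $s/(\mu^2+s)$. So a trap
requires $\mu\ge s$. A given set of columns achieves $(\mu,s)$ with probability about
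$\exp(-n(\mu^2+\phi(s))/2)$, and there are about $e^{kL}$ sets. The most likely
choice is $\mu=s=1/2$, where $\mu^2+\phi(s)=\log2-1/4$.

Comparing wrong coefficients with missed correlations is an idea from
\cite{JTD,BE,CT}. We control both quantities jointly, through one rate function
conditional on the true columns and the noise, and this gives the sharp constant.
For the converse, a trap must also resist the insertion of other \emph{wrong}
columns. Lemma \ref{lem:psi}(3) shows that this does not change the threshold.

\subsection{The Threshold for the OGP}

The \emph{overlap} of $\beta$ is $|\supp(\beta)\cap S|$. Fix
$0<\zeta_1<\zeta_2<1$. Following \cite{GZ}, the $(\zeta_1,\zeta_2)$-OGP holds if, for
some $R$, the set of $k$-sparse $\beta$ with $F(\beta)<R$ contains $\beta^*$ and a
vector of overlap zero, but no vector with overlap in $[\zeta_1k,\zeta_2k]$.

\begin{theorem}\label{thm:ogp}
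Suppose $\sigma^2/k\to\gamma\in[0,\infty)$ and $n/(kL)\to\alpha\in(0,\infty)$.
\begin{itemize}
\item[(1)] If $\alpha>2(1+\gamma)$, then for all fixed $\zeta_1<\zeta_2$ the
$(\zeta_1,\zeta_2)$-OGP fails w.h.p.
\item[(2)] If $2\gamma<\alpha<2(1+\gamma)$ and $\beta^*$ is flat, then for some fixed
$\zeta_1<\zeta_2$ it holds w.h.p.
\end{itemize}
\end{theorem}

\section{Proof of Theorems \ref{thm:below} and \ref{thm:well}}

\subsection{Auxiliary Lemmata}

This subsection is also used in Section 4. Put
\[
h=2kL/n .
\]
Under the hypotheses of each theorem $h$ is bounded, and we assume this from now
on. Since $L\to\infty$, the quantities $k$, $k\log L$ and $\log p=L+\log k$ are all
$o(n)$. Positive constants $c,C$ may change from line to line. They may depend on the
bound for $h$ and on other fixed parameters, but not on a parameter $\delta$ that is
yet to be chosen. All $o(\cdot)$ terms are uniform over the sets and vectors under
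discussion.

We use three standard facts; see \cite{Ver} for the first two.
\begin{itemize}
\item[(G1)] Let $\Gamma$ be a $d\times m$ standard Gaussian matrix and $t\ge0$. With
probability at least $1-2e^{-t^2/2}$, all unit vectors $v$ satisfy
$\big|\|\Gamma v\|-\sqrt d\big|\le\sqrt m+t$.
\item[(G2)] A $1$-Lipschitz function of a standard Gaussian vector differs from its
mean by $t$ or more with probability at most $2e^{-t^2/2}$.
\item[(G3)] For $1\le m\le k$ we have $\binom pm\le(ep/m)^m\le e^{mL+k}$.
\end{itemize}

Let $A=X/\sqrt n$ and $y=Y/\sqrt n$. As in \cite{GZ}, we treat the noise as an extra
column. Thus $y=A\beta^*+\sigma A_0$, where $A_0\sim N(0,I_n/n)$ is independent of
$A$. By (G1) and union bounds, w.h.p.:
\begin{itemize}
\item[(E1)] the singular values of $A_{S\cup\{0\}}$, and of every $A_{\{i,j\}}$, are
$1+o(1)$;
\item[(E2)] $\|A_U\|\le C$ whenever $|U|\le2k$.
\end{itemize}
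Let $\V$ be the span of the columns indexed by $S\cup\{0\}$. Let $\Pi$ be the
orthogonal projection onto $\V$, put $\Pi^\perp=I-\Pi$, and define
\[
J(z)=\|\Pi z\|^2+\phi(\|\Pi^\perp z\|^2).
\]
We have $\hat\beta^S-\beta^*=\sigma(A_S^\top A_S)^{-1}A_S^\top A_0$. Given $A_0$, the
vector $A_S^\top A_0$ has law $N(0,\|A_0\|^2I_k/n)$. Hence w.h.p.
\begin{equation}\label{eq:oracle}
\|\hat\beta^S-\beta^*\|=(1+o(1))\,\sigma\sqrt{k/n}.
\end{equation}

Given $\mu,\nu\ge0$ and $s>0$, we always write
\[
N=\nu^2+s,\qquad Q=\mu^2+\nu^2+s .
\]
Note that $\mu^2+\nu^2+\phi(s)=Q-1-\log s$.

\begin{lemma}\label{lem:psi}
\begin{itemize}
\item[(1)] The function $\psi$ is continuous and non-decreasing, with
$0<\psi(\rho)<\rho^2$. Moreover $\psi(1)=\log2-1/4$, and $\psi(\rho)/\rho^2\to1$ as
$\rho\to0$.
\item[(2)] For $1\le m\le k$ we have $\psi(\rho_m)\ge(m/k)\psi(\rho_k)$.
\item[(3)] If $h_0>\psi(\rho)$, there are $\mu>0$, $\nu\ge0$, $s>0$ with $Q<1$ and
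\begin{equation}\label{eq:stable}
|\rho N-\bar\rho\mu\nu|<\mu,\qquad
\mu^2+\nu^2+\phi(s)<h_0<\frac{\mu^2}{NQ}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) At $(\nu,s)=(0,1)$ the objective in \eqref{eq:psi} equals $\rho^2$ and has
positive derivative in $s$. So $\psi(\rho)<\rho^2$, and the minimum is attained in the
compact set $\{\nu^2+\phi(s)\le1\}$. This gives positivity and continuity. As
$\rho\to0$ the minimizers tend to $(0,1)$, so the first term alone is
$(1+o(1))\rho^2$. The objective increases with $\rho$. For $\rho=1$ the best choice is
$\nu=0$, and $s^2+\phi(s)$ is least at $s=1/2$.

(2) For $\rho=\rho_m$, the objective divided by $m$ equals
\[
\frac{(s+\nu^2)^2}{(\sqrt{m+\sigma^2}+\sigma\nu)^2}+\frac{\nu^2+\phi(s)}m ,
\]
which decreases with $m$.

(3) Start with a minimizer $(\nu,s)$. Put $\mu=\rho N/(1+\bar\rho\nu)$ and
$\ell=\mu^2/N$. The derivative in $s$ vanishes, so $s=1/(1+2\ell)$. If $\nu>0$, the
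derivative in $\nu$ also vanishes, so $\nu/s=\bar\rho\mu^2/(1+\bar\rho\nu)$. In either
case $\nu\le s\mu^2$. Since $(1+\ell)s=1-\ell s$ and $(1+\ell)\mu^2=\ell Q$,
\[
Q=(1+\ell)(s+\nu^2)\le1-\ell s+\ell s^2\mu^2Q .
\]
Here $0<\ell s<1$ and $s\mu^2\le\psi(\rho)<1$, which forces $Q<1$. Then
$\mu^2=\ell N<\ell$, and the same inequality gives $Q\le1-\ell s+\ell^2s^2$. By
convexity of $1/u$ we have $-\log s=\int_1^{1+2\ell}du/u\le\ell(1+s)$. Therefore
\begin{align*}
\psi(\rho)&=Q-1-\log s\le\ell+\ell^2s^2,\\
\psi_+:=\frac{\mu^2}{NQ}&=\frac\ell Q\ge\ell(2-Q)\ge\ell+(1+\ell)\ell^2s^2 .
\end{align*}
Thus $\psi_+>\psi(\rho)$, and we can choose $\lambda\in(0,1)$ with
$\psi(\rho)<h_0+\log\lambda<\psi_+$.

Now put $\nu'=\sqrt\lambda\,\nu$, $s'=\lambda s$ and $\mu'=\sqrt{Q-\lambda N}>\mu$.
For this triple $N'=\lambda N$ and $Q'=Q<1$. We have
$Q'-1-\log s'=\psi(\rho)-\log\lambda<h_0$. Since $N<1$,
\[
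\frac{\mu'^2}{N'Q'}=\frac1{\lambda N}-\frac1Q
=\psi_++\frac{1/\lambda-1}{N}\ge\psi_+-\log\lambda>h_0 .
\]
Finally, $\rho N'=\lambda\mu(1+\bar\rho\nu)<\mu'(1+\bar\rho\nu')$ and
$\bar\rho\mu'\nu'<\mu'$. So $(\mu',\nu',s')$ satisfies \eqref{eq:stable}.
\end{proof}

Let $\Delta(\beta)\ge0$ be the decrease of $F$ in one step of LSA from $\beta$. For
given $i,j$, a move deletes at most one index and inserts at most one, except
possibly for a single value of $q$. By continuity in $q$, every non-trivial local
minimum has $\Delta(\beta)=0$.

\begin{lemma}\label{lem:swap}
Assume (E1). Let $\supp(\beta)\subseteq T$ with $|T|=k$. Put $g=A^\top(y-A\beta)$ and
$\Delta=\Delta(\beta)$. For all $i\in T$ and $j\notin T$,
\[
|g_i|\le(1+o(1))\sqrt\Delta,\qquad |g_j|\le(1+o(1))\big(|\beta_i|+\sqrt\Delta\big).
\]
\end{lemma}

\begin{proof}
Optimizing coordinate $i$ is a move, and it lowers $F$ by $g_i^2/\|A_i\|^2$. Thus
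$|g_i|\le\|A_i\|\sqrt\Delta$. The best move with indices $i,j$ lowers $F$ by at most
$\Delta$, which means that
\[
\frac{(g_j+\beta_i\ip{A_i}{A_j})^2}{\|A_j\|^2}
\le\Delta+2\beta_ig_i+\beta_i^2\|A_i\|^2
\le\big(\sqrt\Delta+|\beta_i|\|A_i\|\big)^2 .
\]
By (E1), the column norms are $1+o(1)$ and $\ip{A_i}{A_j}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $z\sim N(0,I_n/n)$ is independent of $\V$, then
$\PP(J(z)\ge t)\le e^{-nt/2+o(n)}$, uniformly for $t$ in a bounded set.
\end{lemma}

\begin{proof}
Let $d=n-k-1$ and $s=n\|\Pi^\perp z\|^2/d$. Then $n\|\Pi z\|^2\sim\chi^2_{k+1}$ and
$ds\sim\chi^2_d$ are independent, and $J(z)\le\|\Pi z\|^2+\phi(s)+\log(n/d)$. The
Chernoff bounds for the two tails of $\chi_d^2$ give
$\PP(d\phi(s)/2\ge u)\le2e^{-u}$. With $\lambda=1-1/L$ we obtain
\[
\E e^{\lambda d\phi(s)/2}\le2L,\qquad \E e^{\lambda d\|\Pi z\|^2/2}\le L^{(k+1)/2}.
\]
Both bounds are $e^{o(n)}$, and $\lambda d=(1-o(1))n$. Markov's inequality finishes
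the proof.
\end{proof}

The next proposition shows that this rate is attained by sums of wrong columns. Its
proof is deferred to Subsection \ref{sec:construct}. Write
$z_B=|B|^{-1/2}\sum_{j\in B}A_j$.

\begin{proposition}\label{prop:construct}
Suppose $h\to h_0>0$, $m\le k$ and $m/k\to\tau>0$. Fix $\omega>0$ and $s\in(0,1)$ with
$J_0:=\omega^2+\phi(s)<\tau h_0$. Let $f\in\V$ be a function of $(A_S,A_0)$ with
$\|f\|=\omega$. There are a deterministic set $\mathcal P\subseteq[p]\setminus S$ with
$\binom{|\mathcal P|}m\le e^{nJ_0/2+o(n)}$ and a deterministic sequence
$\eta_k\to0$ such that, w.h.p., some $B\subseteq\mathcal P$ of size $m$ satisfies
\begin{equation}\label{eq:candidate}
\|\Pi z_B-f\|\le\eta_k,\qquad\big|\|\Pi^\perp z_B\|^2-s\big|\le\eta_k .
\end{equation}
\end{proposition}

\subsection{Proofs of the Two Theorems}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Put $\rho=(1+\gamma)^{-1/2}$. By hypothesis and continuity of $\psi$, we have
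$h\to h_0>\psi(\rho)$. Fix $\mu,\nu,s$ as in Lemma \ref{lem:psi}(3), so that
\[
\kappa:=\mu^{-1}\max\big\{|\rho N-\bar\rho\mu\nu|,\ \sqrt{h_0NQ}\big\}<1 .
\]
Let $x=A\beta^*/\sqrt k$ and $w=y/\|y\|$. In the plane spanned by $x$ and $A_0$,
choose a unit vector $w'\perp w$ with $\ip x{w'}\ge0$. By (E1),
\[
\|y\|=(1+o(1))\sqrt k/\rho,\qquad \|x-\rho w-\bar\rho w'\|=o(1).
\]
Apply Proposition \ref{prop:construct} with $m=k$ and $f=\mu w+\nu w'$. Call a
$k$-subset of $\mathcal P$ a \emph{candidate} if it satisfies \eqref{eq:candidate}.
W.h.p.\ a candidate exists. Every candidate has $J(z_B)=J_0+o(1)$, so by Lemma
\ref{lem:tail} the expected number of candidates is at most $e^{o(n)}$.

\medskip\noindent\textbf{Step 1: candidates are typical in the other directions.}
Fix a $k$-subset $B$ of $\mathcal P$, and put
\[
\theta=k^{-1/2}\sum_{j\in B}\mathbf e_j,\quad z=A\theta,\quad
b=\frac{\ip yz}{\|z\|^2},\quad \beta^\circ=b\theta,\quad r=y-bz,\quad g=A^\top r .
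\]
Note that $\ip g\theta=0$. Let $\Pi'$ be the projection onto $\V+\R z$. Let
$\mathcal E$ be the space of vectors in $\R^p$ that vanish on $S$ and are orthogonal
to $\theta$. The restriction of $\sqrt nA$ to $\mathcal E$ is a standard Gaussian map
independent of $(A_S,A_0,z)$. Condition on this triple, which determines $r$, $\Pi'$
and whether $B$ is a candidate. For some $c'_\delta>0$, with conditional probability
at least $1-e^{-c'_\delta n}$, the following hold for all sets $D$ disjoint from
$S\cup B$ with $|D|\le2\delta k$:
\begin{itemize}
\item[(i)] $\|g_B\|\le\delta\|r\|$;
\item[(ii)] $\|g_D\|\le\big(\sqrt{h_0|D|/k}+\delta\big)\|r\|$;
\item[(iii)] $\|\Pi'Av\|\le C\sqrt\delta\|v\|$ and
$\|Av\|\ge(1-C\sqrt\delta)\|v\|$ for all $v\in\mathcal E$ supported in $B\cup D$.
\end{itemize}
To see this, apply (G1) with $t=\delta\sqrt n/2$ for (i), with
$t=\sqrt{2|D|L}+\delta\sqrt n/2$ for (ii), and with $t=C\sqrt{\delta n}$ for (iii).
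Then sum over $D$ using (G3) and $k=o(n)$.

The expected number of candidates that violate one of (i)--(iii) is thus at most
$e^{o(n)-c'_\delta n}\to0$. From now on $B$ is a candidate satisfying all three.

\medskip\noindent\textbf{Step 2: correlations with the residual.}
By \eqref{eq:candidate} we have $\|z\|^2=Q+o(1)$ and
\[
\frac b{\|y\|}=\frac\mu Q+o(1),\qquad
\frac{\|r\|^2}{\|y\|^2}=\frac NQ+o(1),\qquad
\frac{\ip xr}{\|y\|}=\frac{\rho N-\bar\rho\mu\nu}Q+o(1).
\]
By (E1), every $v$ in the span of $x$ and $A_0$ satisfies
$\|A_S^\top v-\ip xv\beta^*/\sqrt k\|=o(\|v\|)$. Both $\Pi z$ and $\Pi r/b$ are
bounded and lie within $o(1)$ of this plane. Since $\beta^*$ is flat, every
$D\subseteq S$ satisfies
\begin{equation}\label{eq:onS}
\|A_D^\top z\|\le\sqrt{|D|/k}+o(1),\qquad
\|g_D\|\le\kappa b\sqrt{|D|/k}+o(b).
\end{equation}
Now let $D$ be any set disjoint from $B$ with $\delta k\le|D|\le2\delta k$. Apply
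\eqref{eq:onS} to $D\cap S$ and (ii) to $D\setminus S$. The triangle inequality in
$\R^2$ gives $\|g_D\|\le\kappa b\sqrt{|D|/k}+C\delta b$. Together with (i) and
$|D|\ge\delta k$, this yields
\begin{equation}\label{eq:gD}
\|g_D\|\le(\kappa+C\sqrt\delta)\,b\sqrt{|D|/k},\qquad
\|g_B\|\le C\sqrt\delta\,b\sqrt{|D|/k}.
\end{equation}

\medskip\noindent\textbf{Step 3: the barrier.}
Let $\beta$ be as in the theorem and put $D=\supp(\beta)\setminus B$. Write
\[
u:=\beta-\beta^\circ=q\theta+v+u_D,\qquad E=\sqrt{Qq^2+\|v\|^2},
\]
where $v\perp\theta$ is supported in $B$. As $\beta$ is $k$-sparse, it vanishes on
some $|D|$ indices of $B$, and there $u_i=-b/\sqrt k$. The norm of $u$ on these indices
is therefore
\begin{equation}\label{eq:E}
b\sqrt{|D|/k}\le\sqrt{2\delta}\,|q|+\|v\|\le(1+C\sqrt\delta)E .
\end{equation}
By \eqref{eq:gD} and \eqref{eq:E},
\[
2\ip gu\le2\|g_B\|\|v\|+2\|g_D\|\|u_D\|\le(\kappa+C\sqrt\delta)(E^2+\|u_D\|^2).
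\]
Next, expand the squared norm of
\[
Au=qz+Au_{D\cap S}+A(v+u_{D\setminus S}).
\]
The inner product of the first two terms is controlled by \eqref{eq:onS}. Both terms
lie in $\V+\R z$, so their inner products with the third are controlled by (iii). The
three squared norms are bounded below by $\|z\|^2=Q+o(1)$, (E1) and (iii),
respectively. We obtain $\|Au\|^2\ge(1-C\sqrt\delta)(E^2+\|u_D\|^2)$. For small
$\delta$ it follows that
\[
F(\beta)-F(\beta^\circ)=\|Au\|^2-2\ip gu\ge\tfrac12(1-\kappa)E^2\ge c\delta k ,
\]
where the last step uses \eqref{eq:E} and $b^2\ge ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
It suffices to show that every subsequence has a further subsequence along which
the claim holds. So we may assume that one of the following cases holds for all $k$.

\medskip\noindent\textbf{Case 1:} $n\le(1-\epsilon/2)\nnoise$.
Put $u_1=\sigma\sqrt{2\log k/n}$ and $u_2=\sigma\sqrt{2\log p/n}$. Then $u_1\le u_2$
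and $1+c\le u_1+u_2\le\epsilon^{-1/2}$.

The law of $\hat\beta^S-\beta^*$ is rotation invariant in $\R^S$. The least
coordinate of a uniform unit vector in $\R^k$ is $-(1+o(1))\sqrt{2\log k/k}$ w.h.p.
Multiply the coordinates of $\hat\beta^S-\beta^*$ by the signs $\beta_i^*$ and use
\eqref{eq:oracle}. We find that some $i\in S$ has $|\hat\beta^S_i|=|1-u_1|+o(1)$.

The residual $r=y-A\hat\beta^S$ has norm $(1+o(1))\sigma$ and is independent of the
columns outside $S$. So w.h.p.\ some $j\notin S$ has $|\ip{A_j}r|=u_2+o(1)$. Since
$u_2-|1-u_1|\ge\min\{c,1\}$, Lemma \ref{lem:swap} gives $\Delta(\hat\beta^S)>0$. A
solution of \eqref{eq:problem} therefore cannot have support $S$, and so it is a
non-trivial local minimum.

\medskip\noindent\textbf{Case 2:} $n>(1-\epsilon/2)\nnoise$.
Then $\nls=\ntrap$ and $(1-\epsilon/2)\nnoise<(1-\epsilon)\ntrap$. The ratio
$\sigma^2/k$ is bounded. Indeed, along a subsequence on which it diverged, Lemma
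\ref{lem:psi}(1) would give $\ntrap=(1+o(1))2\sigma^2L\le(1+o(1))\nnoise$. After
passing to a subsequence, Theorem \ref{thm:well} applies with some small $\delta$.

Let $\bar\beta$ minimize $F$ over the $k$-sparse vectors with at most $2\delta k$
non-zero entries outside $B$. This set is a finite union of subspaces, so the minimum
is attained. Since $F(\bar\beta)\le F(\beta^\circ)$, the vector $\bar\beta$ has fewer
than $\delta k$ non-zero entries outside $B$. Its support is therefore not $S$, and
one insertion does not take it out of the set over which we minimized. Hence it is a
non-trivial local minimum.
\end{proof}

\subsection{Proof of Proposition \ref{prop:construct}}\label{sec:construct}

We select one column from each of $m$ groups, as in sparse regression codes
\cite{VJT}. A second moment bound is then amplified by concentration, a device due to
Frieze \cite{Fr}. A conditional second moment method was applied to this model in
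\cite{GZ22}. Here we first fix the component along $f$, one column at a time.

\begin{proof}
Condition on $(A_S,A_0)$. Call $j\notin S$ \emph{good} if the standard normal variable
$\sqrt n\ip{A_j}{f}/\omega$ lies in $[\omega\sqrt{n/m},\ \omega\sqrt{n/m}+1]$. Since
$n/m\to\infty$, this has probability $\pi=\exp(-(\omega^2+o(1))n/(2m))$. Put
$K=\lceil e^{n\phi(s)/(2m)}\rceil$. Let $\mathcal P$ be any fixed subset of
$[p]\setminus S$ of size
\[
\lceil2mK/\pi\rceil=m\exp\big((J_0+o(1))\,n/(2m)\big).
\]
This size is $o(p)$, because $n/(2m)=(1+o(1))L/(\tau h_0)$ and $J_0<\tau h_0$. The
required bound on $\binom{|\mathcal P|}m$ follows from
$\binom{|\mathcal P|}m\le(e|\mathcal P|/m)^m$.

By Chebyshev's inequality, w.h.p.\ $\mathcal P$ contains $mK$ good indices. Condition
on the components of the columns along $f$, and split $mK$ good indices into $m$
groups of size $K$. A \emph{transversal} is a set $B$ with one index from each group.
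Every transversal has $\ip{z_B}{f}/\omega=\omega+O(\sqrt{m/n})$.

The vectors $\Gamma_j=\sqrt n\,\Pi^\perp A_j$ are still independent standard
Gaussians, in dimension $d=n-k-1$. Put $\Gamma_B=\sqrt n\,\Pi^\perp z_B$. Let $Z$ count
the transversals with $sd-1\le\|\Gamma_B\|^2\le sd$. The chi-square density and
Stirling's formula give
\[
\E Z\ge c\,d^{-1/2}K^me^{-d\phi(s)/2}.
\]
If $|B\cap B'|=\lambda m$, then $\Gamma_B$ and $\Gamma_{B'}$ have coordinatewise
correlation $\lambda$. Put $t=1/s-1$ and $t'=(1-\lambda/2)t$. Markov's inequality for
$\exp(-t'(\|\Gamma_B\|^2+\|\Gamma_{B'}\|^2)/2)$ bounds the probability that both
sets are counted by
\[
e^{t'sd}\,\big[(1+t')^2-\lambda^2t'^2\big]^{-d/2}.
\]
We bound the bracket using first $(1-\lambda/2)(1+\lambda)\ge1$ and then Taylor's
theorem:
\begin{align*}
1+(2-\lambda)t+(1-\lambda/2)^2(1-\lambda^2)t^2
&\ge1+(2-\lambda)t+\tfrac12(2-\lambda)(1-\lambda)t^2\\
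&\ge(1+t)^{2-\lambda}=s^{-(2-\lambda)}.
\end{align*}
So this probability is at most $e^{-(2-\lambda)d\phi(s)/2}$. Since
$K\ge e^{d\phi(s)/(2m)}$,
\[
\E Z^2\le K^m\sum_{i=0}^m\binom miK^{m-i}e^{-(2-i/m)d\phi(s)/2}
\le2^mK^{2m}e^{-d\phi(s)}.
\]
Hence $\PP(Z>0)\ge(\E Z)^2/\E Z^2\ge c\,2^{-m}/d=e^{-o(n)}$.

Let $\Lambda$ be the minimum of $\big|\|\Gamma_B\|-\sqrt{sd}\big|$ over all
transversals. It is a $1$-Lipschitz function of the array $(\Gamma_j)$, and
$\PP(\Lambda\le1)\ge e^{-o(n)}$. By (G2) this forces $\E\Lambda=o(\sqrt n)$, so
$\Lambda=o(\sqrt n)$ w.h.p. The minimizing transversal $B$ then has
$\|\Pi^\perp z_B\|^2=s+o(1)$.

The choice of $B$ did not use the components of the columns in the $k$-dimensional
space $\V\cap f^\perp$. The component of $z_B$ in this space therefore has expected
squared norm $k/n=o(1)$. This proves \eqref{eq:candidate}.
\end{proof}

\section{The LSA Algorithm and the OGP}

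\subsection{Preliminaries}

\begin{lemma}\label{lem:entropy}
W.h.p.\ the following hold for all $B\subseteq[p]\setminus S$ of size $m\in[k]$.
\begin{itemize}
\item[(1)] $J(A\theta)\le hm/k+o(1)$ for every unit vector $\theta$ supported in $B$.
\item[(2)] $\|Av\|\ge c\|v\|$ for every $v$ supported in $S\cup B$.
\item[(3)] For fixed $\delta\in(0,1)$, if $hm/k\le\delta$ then
$\|A_{S\cup B}^\top A_{S\cup B}-I\|\le C\sqrt\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $B$, take a $(1/L)$-net of the unit sphere of $\R^B$ with at most $(3L)^k$
points. By (G3), the nets for sets of size $m$ have at most $e^{mL+o(n)}$ points in
total. Since $mL=(n/2)hm/k$, Lemma \ref{lem:tail} and a union bound give (1) at all
net points. By (E2), passing from a net point to a nearby $\theta$ moves $A\theta$ by
at most $C/L$. As a function of $(\|\Pi z\|,\|\Pi^\perp z\|)$, the quantity $J$ is
continuous on $[0,\infty)\times(0,\infty)$ and has compact sublevel sets. So it changes
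by $o(1)$, which proves (1).

By (1), $\|Av\|\ge\|\Pi^\perp Av_B\|\ge c\|v_B\|$. By (E1) and (E2),
$\|Av\|\ge\|v_S\|/2-C\|v_B\|$. Together these give (2).

In the setting of (3), part (1) gives $\|\Pi A\theta\|^2\le2\delta$ and
$|\|\Pi^\perp A\theta\|^2-1|\le C\sqrt\delta$. Now use (E1) in the identity
$\|Av\|^2=\|Av_S+\Pi Av_B\|^2+\|\Pi^\perp Av_B\|^2$.
\end{proof}

We also need a simple fact about projections. Let $U'\subset U$, and let $P$ project
onto the orthogonal complement of the columns in $U'$. Then
\begin{equation}\label{eq:schur}
\|A_{U\setminus U'}^\top PA_{U\setminus U'}-I\|\le\|A_U^\top A_U-I\|
\end{equation}
whenever the right side is less than one. This follows from
$\|PA_{U\setminus U'}v\|=\min_u\|A_{U\setminus U'}v+A_{U'}u\|$.

\subsection{Key Propositions on the Local Structure of \eqref{eq:problem}}

For a set $T\ne S$ of size $k$ we write
\begin{gather*}
M=S\setminus T,\qquad B=T\setminus S,\qquad m=|M|=|B|,\qquad
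r=y-A\hat\beta^T,\qquad \hat g=A^\top r,\\
a=\|\beta^*_M\|\ge\sqrt m,\qquad b=\|\hat\beta^T_B\|,\qquad V=a^2+\sigma^2,\qquad
\rho=a/\sqrt V\ge\rho_m .
\end{gather*}
Let $P$ project onto the orthogonal complement of the columns in $S\cap T$. The
normal equations say that $\hat g_T=0$. Hence
\begin{equation}\label{eq:res}
r=Pr=P\big(A\beta^*_M+\sigma A_0-A\hat\beta^T_B\big).
\end{equation}
The first proposition describes every wrong support by three numbers.

\begin{proposition}\label{prop:three}
W.h.p., for every $T\ne S$ of size $k$ there are $\mu,\nu\ge0$ and $s>0$ with
\begin{equation}\label{eq:budget}
\mu^2+\nu^2+\phi(s)\le hm/k+o(1),
\end{equation}
such that
\[
\frac b{\sqrt V}=\frac\mu Q+o(1),\qquad
\frac{F(\hat\beta^T)}V=\frac NQ+o(1),\qquad
\frac{\|\hat g_M\|}{\sqrt V}\ge\frac{\rho N-\bar\rho\mu\nu}Q-o(1).
\]
\end{proposition}

\begin{proof}
Let $x=PA\beta_M^*/a$, so that $Py=ax+\sigma PA_0$. The vectors $x$ and $PA_0$ lie in
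$\V$. By (E1) and \eqref{eq:schur}, their Gram matrix is $I+o(1)$. Put
$w=Py/\|Py\|$. Then
\[
\|Py\|=(1+o(1))\sqrt V,\qquad \ip xw=\rho+o(1),\qquad
\|x-\ip xww\|=\bar\rho+o(1).
\]
Write $\hat\beta^T_B=b\theta$ with a unit vector $\theta$ supported in $B$, and put
\[
z=PA\theta,\qquad\mu=\ip zw,\qquad\nu=\|\Pi z-\mu w\|,\qquad s=\|\Pi^\perp z\|^2 .
\]
As $I-P$ projects onto a subspace of $\V$, we have $J(z)\le J(A\theta)$. Lemma
\ref{lem:entropy}(1) gives \eqref{eq:budget}. In particular $c\le s\le Q\le C$.

By \eqref{eq:res}, $r=Py-bz$. Also $\ip rz=\ip{\hat g}\theta=0$. Therefore
$b=\|Py\|\mu/Q$, which shows that $\mu\ge0$, and $\|r\|^2=\|Py\|^2N/Q$. Finally,
$\ip xz\le\rho\mu+\bar\rho\nu+o(1)$, and so
\[
\|\hat g_M\|\ge\frac{\ip{\hat g}{\beta_M^*}}a=\ip xr
\ge\|Py\|\Big(\rho-\frac\mu Q(\rho\mu+\bar\rho\nu)-o(1)\Big).
\]
Since $Q-\mu^2=N$, this is the last claim.
\end{proof}

The second proposition shows that above the threshold the missed correlations always
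exceed the wrong coefficients.

\begin{proposition}\label{prop:key}
If $n\ge(1+\epsilon)\nls$, there is $c=c(\epsilon)>0$ such that, w.h.p., every
$T\ne S$ of size $k$ satisfies
\[
\|\hat g_M\|\ge b+c(a+b).
\]
\end{proposition}

\begin{proof}
The hypothesis gives $(1+\epsilon)h\le\psi(\rho_k)<1$. A small
$\delta=\delta(\epsilon)$ will be chosen in Case 1.

\medskip\noindent\textbf{Case 1:} $hm/k\le\delta$.
Put $G=A_{M\cup B}^\top PA_{M\cup B}$ and $\xi=\sigma A_{M\cup B}^\top PA_0$. By Lemma
\ref{lem:entropy}(3) and \eqref{eq:schur}, $\|G-I\|\le\eta:=C\sqrt\delta$, and we may
assume $\eta\le1/3$. Equation \eqref{eq:res} gives
$\hat g_{M\cup B}=G(\beta^*_M-\hat\beta^T_B)+\xi$. Since $\hat g_B=0$,
\begin{equation}\label{eq:near}
\|\hat g_M\|\ge a-\|\xi_M\|-\eta(a+b),\qquad b\le\|\xi_B\|+\eta(a+b).
\end{equation}

The vector $\xi_M$ depends on $T$ only through $M$. Given $A_0$ and $A_{S\setminus M}$,
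it has law $N(0,\sigma^2\|PA_0\|^2I_m/n)$. Apply (G1) with
$t^2=2m(\log k+\log\log k)$, and sum over the at most $k^m$ sets $M$ of each size $m$.
W.h.p., for all $M$,
\[
\|\xi_M\|\le(1+o(1))\,\sigma\sqrt{2m\log k/n}.
\]
To bound $\xi_B$, let $P_S$ project onto the orthogonal complement of all columns in
$S$. Then $P=P_S+PA_MG_{MM}^{-1}A_M^\top P$, so
\[
\xi_B=\sigma A_B^\top P_SA_0+G_{BM}G_{MM}^{-1}\xi_M .
\]
The vector $P_SA_0$ is independent of the columns outside $S$. Thus w.h.p.\ we have
$\max_{j\notin S}|\ip{A_j}{P_SA_0}|\le(1+o(1))\sqrt{2\log p/n}$. Moreover
$\|G_{BM}G_{MM}^{-1}\|\le2\eta$. It follows that
\[
\|\xi_M\|+\|\xi_B\|\le(1+3\eta)\sqrt{\frac{m\,\nnoise}n}
\le\frac{1+3\eta}{\sqrt{1+\epsilon}}\,a .
\]
Choose $\delta$ so small that $c_1:=1-(1+3\eta)/\sqrt{1+\epsilon}-6\eta>0$. Then
\eqref{eq:near} gives first $b\le2a$, and then
$\|\hat g_M\|-b\ge c_1a\ge c_1(a+b)/3$.

\medskip\noindent\textbf{Case 2:} $hm/k>\delta$.
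Take $\mu,\nu,s$ from Proposition \ref{prop:three}, and put
$\mu_0=\rho N/(1+\bar\rho\nu)$. By the definition of $\psi$ and Lemma \ref{lem:psi},
\[
\mu_0^2+\nu^2+\phi(s)\ge\psi(\rho)\ge\psi(\rho_m)\ge\frac mk\psi(\rho_k)
\ge(1+\epsilon)\frac{hm}k .
\]
Subtracting \eqref{eq:budget} gives $\mu_0^2-\mu^2\ge\epsilon\delta-o(1)$. Since
$\mu_0$ and $\mu$ are bounded, $\mu_0-\mu\ge c$. Proposition \ref{prop:three} now gives
\[
\frac{\|\hat g_M\|-b}{\sqrt V}\ge\frac{(1+\bar\rho\nu)(\mu_0-\mu)}Q-o(1)\ge c .
\]
As $a+b\le C\sqrt V$, the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:above} and \ref{thm:ogp}}

\begin{proof}[Proof of Theorem \ref{thm:above}]
We work on the event that (E1), (E2), \eqref{eq:oracle} and the conclusions of Lemma
\ref{lem:entropy} and Proposition \ref{prop:key} hold. Let $\beta$ be supported in a
set $T$ of size $k$. Put $g=A^\top(y-A\beta)$, $\Delta=\Delta(\beta)$ and
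$u=\hat\beta^T-\beta$. The normal equations give $\|Au\|^2=\ip u{g_T}$. By Lemmas
\ref{lem:swap} and \ref{lem:entropy}(2),
\begin{equation}\label{eq:refit}
\|u\|\le C\sqrt{k\Delta},\qquad F(\beta)-F(\hat\beta^T)=\|Au\|^2\le Ck\Delta .
\end{equation}

Suppose $T\ne S$. Pair the indices of $M$ with those of $B$, and apply Lemma
\ref{lem:swap} to each pair. This gives
$\|g_M\|\le(1+o(1))(\|\beta_B\|+\sqrt{m\Delta})$. We have $\|\beta_B\|\le b+\|u\|$,
and $\|g_M-\hat g_M\|\le C\|u\|$ by (E2). Therefore
\[
\|\hat g_M\|\le(1+o(1))\,b+C(\sqrt{m\Delta}+\|u\|).
\]
Comparison with Proposition \ref{prop:key} bounds $a+b$, and then $\|\hat g_M\|$:
\begin{equation}\label{eq:gain}
a+b+\|\hat g_M\|\le C(\sqrt{m\Delta}+\|u\|).
\end{equation}
Let $v=\hat\beta^S-\hat\beta^T$. By Lemma \ref{lem:entropy}(2), \eqref{eq:refit} and
\eqref{eq:gain},
\[
F(\hat\beta^T)-F(\hat\beta^S)=2\ip{\hat g_M}v-\|Av\|^2\le C\|\hat g_M\|^2\le Ck\Delta .
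\]
Together with \eqref{eq:refit}, which also covers $T=S$, this shows that
\begin{equation}\label{eq:PL}
\Delta(\beta)\ge\frac ck\big(F(\beta)-F(\hat\beta^S)\big)
\qquad\text{for every $k$-sparse }\beta .
\end{equation}

Next apply \eqref{eq:gain} to $\beta=\hat\beta^T$, for which $u=0$. Since
$a\ge\sqrt m$, we get $\Delta(\hat\beta^T)\ge c$ for every $T\ne S$. The minimum in
\eqref{eq:problem} equals $\min_TF(\hat\beta^T)$, so it is attained at $\hat\beta^S$.
Moreover $F(\hat\beta^T)\ge F(\hat\beta^S)+c$ for $T\ne S$. A support of size at most
$k$ that differs from $S$ lies in some such $T$. Hence, for $k$-sparse $\beta$,
\begin{equation}\label{eq:gap}
F(\beta)\ge F(\hat\beta^S)+c\qquad\text{whenever }\supp(\beta)\ne S .
\end{equation}

By \eqref{eq:PL} and \eqref{eq:gap}, every $k$-sparse $\beta$ with a wrong support has
$\Delta(\beta)>0$. This proves (1). Iterating \eqref{eq:PL} proves (2). For
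$t\ge Ck\log(2+F(\beta^{(0)}))$, part (2) and \eqref{eq:gap} force
$\supp(\beta^{(t)})=S$. Then (E1) gives
$\|\beta^{(t)}-\hat\beta^S\|^2\le2\big(F(\beta^{(t)})-F(\hat\beta^S)\big)$, and (3)
follows from (2) and \eqref{eq:oracle}.
\end{proof}

\begin{remark}
The proof uses only moves inside $S\cup T$. We may therefore append independent
Gaussian columns for the analysis alone. So Theorem \ref{thm:above} holds for any
$p>k$, provided $\nls$ is computed with some $p'\ge p$ such that $k=o(p')$. Taking
$p'=p^2$ covers the whole range \eqref{eq:GZ}, including linear sparsity.
\end{remark}

\begin{remark}
The restricted isometry condition of \cite{JTD} fails near the threshold. Suppose
$n/(kL)\to\alpha$ with $0<\alpha<2/\phi(1/2)=10.35\ldots$. Apply Proposition
\ref{prop:construct} with $m=k$, with $s$ just below $1/2$ and with $\omega$ small. It
shows that w.h.p.\ even $\delta_k$ exceeds $1/2$.
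\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ogp}]
Here $h\to h_0=2/\alpha$. Let $\Phi(m)$ be the infimum of $F$ over $k$-sparse vectors
of overlap $k-m$. Let $V_m$ be $\sigma^2$ plus the sum of the $m$ smallest numbers
$(\beta_i^*)^2$, $i\in S$.

A $k$-sparse vector of overlap $k-m$ is supported in some $T$ of size $k$ with
$|S\setminus T|=m$. In Proposition \ref{prop:three} we have
$N/Q\ge s/Q\ge se^{1-Q}=e^{-\mu^2-\nu^2-\phi(s)}$. So w.h.p.
\begin{equation}\label{eq:Philow}
\Phi(m)\ge\big(e^{-h_0m/k}-o(1)\big)V_m\qquad\text{for all }1\le m\le k .
\end{equation}

For the reverse bound, fix $\tau\in(0,1]$ and put $m=\lceil\tau k\rceil$. Let
$M\subseteq S$ index the $m$ entries of least magnitude, and put
$y'=A\beta_M^*+\sigma A_0$. Fix $s\in(e^{-\tau h_0},1)$. Apply Proposition
\ref{prop:construct} with $f=\sqrt{1-s}\,y'/\|y'\|$, for which $J_0=-\log s$. It gives
a set $B$ with $\min_q\|y'-qz_B\|^2=(s+o(1))V_m$. This is the value of $F$ at a vector
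equal to $\beta^*$ on $S\setminus M$, constant on $B$, and zero elsewhere. As $s$ was
arbitrary, w.h.p.
\begin{equation}\label{eq:Phi}
\Phi(m)=\big(e^{-\tau h_0}+o(1)\big)V_m .
\end{equation}

(1) Choose $\tau$ with $\zeta_1<1-\tau<\zeta_2$. Since $\|\beta^*\|^2\ge k$,
\[
V_m\le\frac mk\|\beta^*\|^2+\sigma^2\le\Big(1-\Big(1-\frac mk\Big)\rho_k^2\Big)V_k
\le e^{-(1-m/k)\rho_k^2}\,V_k .
\]
Now $\rho_k^2\to1/(1+\gamma)>h_0$. By \eqref{eq:Philow} and \eqref{eq:Phi}, w.h.p.
\[
\frac{\Phi(m)}{\Phi(k)}\le\exp\Big(-(1-\tau)\Big(\frac1{1+\gamma}-h_0\Big)\Big)+o(1)<1 .
\]
So every sublevel set that contains a vector of overlap zero also contains one with
overlap in $[\zeta_1k,\zeta_2k]$.

(2) Now $V_m=m+\sigma^2$. The function $H(\tau)=(\tau+\gamma)e^{-\tau h_0}$ has its
unique maximum at $\tau^*=\alpha/2-\gamma\in(0,1)$. Choose $R_0$ with
$\max\{H(0),H(1)\}<R_0<H(\tau^*)$. Choose $\zeta_1<1-\tau^*<\zeta_2$ in $(0,1)$ so that
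$H>R_0$ on $[1-\zeta_2,1-\zeta_1]$. W.h.p.\ $F(\beta^*)=(H(0)+o(1))k$ by (E1), and
$\Phi(k)=(H(1)+o(1))k$ by \eqref{eq:Phi}. Together with \eqref{eq:Philow}, this is the
$(\zeta_1,\zeta_2)$-OGP with $R=R_0k$.
\end{proof}

\end{document}
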